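\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Vd}{\mathcal{C}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Lie superbialgebra structures]{Lie superbialgebra structures on the simple linearly compact Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B62, 17B65 (primary), 17B56, 17B66 (secondary)}
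\keywords{linearly compact Lie superalgebras, conformal superalgebras, Lie superbialgebras, classical Yang--Baxter equation}

\begin{document}
\begin{abstract}
We determine, up to twisting, the Lie superbialgebra structures on the ten series and the five exceptional simple linearly compact Lie superalgebras of Kac's list. They are all triangular, except on $K(1,6)$, which carries exactly one further structure up to scalars and twists. The annihilation superalgebra $E(1,6)$ of $CK_6$ is coisotropic for this structure. The proof rests on a theorem of Hartogs type for derivations defined on open subalgebras.
\end{abstract}
\maketitle

\section{Introduction}
Kac's list \cite{kac98} of infinite-dimensional simple linearly compact Lie superalgebras has ten series, $W$, $S$, $H$, $K$, $HO$, $SHO$, $SHO^{\sim}$, $KO$, $SKO$, $SKO^{\sim}$, and five exceptions, $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(4,4)$, $E(5,10)$. All of them consist of formal vector fields. Those with a single even variable come from finite conformal superalgebras; in particular the inclusion $E(1,6)\subset K(1,6)$ comes from $CK_6\subset K_6$ \cite{new6}. The irreducible modules over the exceptional superalgebras were studied in \cite{kr,bkl,e510,e44,e38}. For $E(1,6)$, two of the three families of degenerate modules were realized in \cite{bagnoli} by means of complexes of finite Verma modules and conformal duality.

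Much less is known about another basic question, namely which of these superalgebras have quantum analogues. The first order term of a quantization is a Lie superbialgebra structure \cite{drinfeld}. The \textit{triangular} structures are the twists of the zero structure, while the Drinfeld--Jimbo groups and the Yangians come from non-triangular ones. For a simple finite-dimensional Lie algebra $\mathfrak s$ the non-triangular structures are described in \cite{bd}, and for $\mathfrak s[[t]]$ they are classified up to twisting in \cite{msz,amsz}. For vector fields, the results we know of treat one family at a time by direct computation, and find only triangular structures. They concern the Witt algebras \cite{ngtaft}, Lie algebras of generalized Witt and Hamiltonian type \cite{songsu,xss}, and superconformal algebras with few odd variables, as in \cite{yangsu}. On the other hand, the Laurent version of $K(1,6)$ has an invariant form \cite{gls}, and Manin triples for contact superalgebras were considered in \cite{ls}.

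Here we treat the whole list at once. For every member $L$ we prove that $H^1(L,L\hot L)=0$, unless $L=K(1,6)$, where this space has dimension one (Theorem \ref{main}). It follows that every Lie superbialgebra structure on $L\neq K(1,6)$, and in particular on each of the five exceptional superalgebras, is triangular. On $K(1,6)$ there is exactly one more structure up to scalars and twists, and it is of Yangian type. Its existence is immediate from the invariant form of \cite{gls}; what is new is that nothing else occurs. We also show that $E(1,6)$ is a coisotropic subalgebra for it (Proposition \ref{coiso}).

The main step is of independent interest. If $L$ has at least two even variables, then every continuous derivation from an open subalgebra of $L$ into $L$ extends to $L$ (Theorem \ref{hartogs}). Hence every isomorphism between open subalgebras of two such superalgebras extends to the superalgebras themselves. To prove this we describe $L$ by a conformal superalgebra, in general of infinite rank, along one coordinate axis at a time. The passage to germs of derivations imitates the abstract commensurators of profinite groups \cite{bew}. In one even variable we use the classical argument that derivations of vector fields are local \cite{takens}.

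Our classification is up to twisting, as in \cite{msz}. We do not enumerate the twists. Thus the problem of listing all solutions of the classical Yang--Baxter equation for $K(1,6)$, raised in \cite{ls}, is not solved here. We also leave open the quantization of $E(1,6)$ as a coideal subalgebra.

Section 2 collects facts on Lie superbialgebras, and Section 3 the properties of Kac's list that we use. In Section 4 we construct the conformal superalgebra along an axis. Section 5 deals with derivations of open subalgebras. The classification is obtained in Section 6.

\section{Preliminaries on Lie superbialgebras}
We work over $\C$ with the usual rule of signs. Let $L$ be a linearly compact Lie superalgebra and $L^*$ its continuous dual. Every vector of the coadjoint module $L^*$ is annihilated by an open subalgebra. We have $L\hot L=(L^*\otimes L^*)^*=\Hom(L^*,L)$. Cohomology is computed with continuous cochains of both parities. A $1$-cocycle $\delta:L\to L\hot L$ defines an extension of $L$-modules
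\begin{equation}\label{ext}
0\longrightarrow L\longrightarrow D\longrightarrow L^*\longrightarrow 0,\qquad a.(b,\phi)=\big([a,b]+\delta(a)\phi,\ a.\phi\big),
\end{equation}
with a change of parity if $\delta$ is odd. It splits if and only if $\delta$ is a coboundary.

\begin{defi}[Lie superbialgebra]
A \textit{Lie superbialgebra structure} on $L$ is an even continuous $1$-cocycle $\delta:L\to L\hot L$ whose dual is a Lie superalgebra bracket on $L^*$. For an even skew-symmetric $r\in L\hot L$ put $\delta_r(a)=a.r$. Two structures are \textit{twists} of each other if they differ by some $\delta_r$. A structure is \textit{triangular} if it equals $\delta_r$, where $r$ satisfies the classical Yang--Baxter equation
\begin{equation}\label{cybe}
[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0.
\end{equation}
\end{defi}

Let $D$ be a Lie superalgebra with an even supersymmetric invariant form. Suppose that $L\subset D$ is an isotropic subalgebra and that the form identifies $D/L$ with $L^*$. An isotropic complement $P$ of $L$ is then a copy of $L^*$. We define $\delta_P:L\to L\hot L$ and $\varphi_P\in L^{\hot 3}$ by
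\[
\la\delta_P(a),u\otimes v\ra=(a,[u,v]),\qquad \la\varphi_P,u\otimes v\otimes w\ra=([u,v],w),\qquad u,v,w\in P.
\]
The following facts use only the Jacobi identity and the invariance of the form, so they hold in our setting.

\begin{prop}[\cite{drinfeld,quasihopf}]\label{twist}
\leavevmode
\begin{enumerate}
\item $\delta_P$ is a skew-symmetric $1$-cocycle. Up to sign, it defines the $L$-module $D$ as in \eqref{ext}.
\item The isotropic complements of $L$ are the graphs $P_r$ of the even skew-symmetric elements $r\in\Hom(P,L)$. With a suitable choice of sign, $\delta_{P_r}=\delta_P+\delta_r$.
\item $\delta_P$ is a Lie superbialgebra structure if and only if $\varphi_P$ is $L$-invariant. Moreover $\varphi_P=0$ if and only if $P$ is a subalgebra.
\item If $D=L\ltimes L^*$ and $P=L^*$, then $\varphi_{P_r}$ is the left side of \eqref{cybe}, up to sign.
\end{enumerate}
\end{prop}

\section{The Lie superalgebras of Kac's list}
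We refer to \cite{kac98,chengkac,primitive} for the definitions, and to \cite{e38} for a correction to the construction of $E(3,8)$. From now on $L$ is a member of the list, and each name denotes the simple superalgebra, that is, the derived subalgebra when this is needed.

Let $W(m,n)$ be the Lie superalgebra of derivations of $\C[[x_1,\dots,x_m]]\otimes\Lambda(\xi_1,\dots,\xi_n)$. Then $L$ is a closed transitive subalgebra of $W(m,n)$, where $(m,n)$ is the pair in its name. For the exceptional superalgebras this is the realization given by the principal grading. The members with $m=1$ are $W(1,n)$, $S(1,n)$ with $n\ge2$, $K(1,n)$ and $E(1,6)$.

The even part of $L$ contains a Lie algebra $\af$ of Cartan type that acts in the standard way on $\C[[x_1,\dots,x_m]]$, the functions modulo the odd variables. If $m=1$ we take $\af=W_1$. If $m\ge 2$ we take $\af=H_m$ or $K_m$ for the series $H$ or $K$, with $x_1,x_2$ a conjugate pair of variables, and $\af=S_m$ in all the other cases.

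\subsection*{Gradings for $m\geq 2$}
We need two diagonal vector fields $E_1,E_2$ that normalize $L$ and $\af$. They give to the even variables the degrees
\[
(a_1,\dots,a_m)=(0,2,1,\dots,1)\qquad\text{and}\qquad(a_1,\dots,a_m)=(2,0,1,\dots,1)
\]
respectively, except that the contact variable of the series $K$ has degree $2$ for both. The odd variables are treated as follows.
\begin{itemize}
\item For $W$ and $S$ they have degree $0$. For $H$ and $K$ they have degree $1$.
\item For $HO$, $SHO$ and $SHO^\sim$ we put $\deg\xi_i=1-a_i$.
\item For $KO$, $SKO$ and $SKO^\sim$ we put $\deg\xi_i=\frac m{m+1}-a_i$ for $i\le m$, and $\deg\xi_{m+1}=\frac m{m+1}$.
\item For $E(3,6)$, $E(3,8)$ and $E(4,4)$ we use the element $\sum a_ix_i\partial_{x_i}$ of $W_m\subset L$. For $E(5,10)$ we use the sum of an element of $S_5$ and a multiple of the principal grading. These derivations preserve the principal grading, so the coordinates can be chosen homogeneous.
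\end{itemize}
In the second and third cases the product of all the odd variables has degree $0$, as the definitions of $SHO^\sim$ and $SKO^\sim$ require. We put $E=E_1+E_2$. The fields $x_1^k\partial_{x_2}$, or the contact fields with generating functions $x_1^k$, show that
\begin{equation}\label{infinite}
\text{some eigenspace of $E_1$ on $\af$ is infinite-dimensional,}
\end{equation}
and the same holds for $E_2$.

\subsection*{The case $m=1$}
Write $t=x_1$, $\partial_i=\partial_{\xi_i}$, $\mathcal E=\sum\xi_i\partial_i$ and $\xi_*=\xi_1\cdots\xi_n$. We identify a function $F$ with the contact field
\[
K_F=(2F-\mathcal EF)\partial_t+(\partial_tF)\mathcal E+(-1)^{p(F)}\textstyle\sum_i(\partial_iF)\partial_i.
\]
Then $K(1,n)=\C[[t]]\otimes\Lambda(n)$, with the bracket
\begin{equation}\label{contact}
[F,G]=K_F(G)-2(\partial_tF)G.
\end{equation}
For $n=6$ and $|I|\le3$ put $A(f\xi_I)=(-1)^{|I|(|I|+1)/2}f^{(3-|I|)}\xi_I^*$, where $\xi_I^*$ is the signed monomial with $\xi_I\xi_I^*=\xi_*$. The elements
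\begin{equation}\label{ck}
f\xi_I-iA(f\xi_I),\qquad |I|\le 3,
\end{equation}
with $f\in\C[[t]]$ span $E(1,6)$. With $f\in\C((t))$ they span a subalgebra $\widetilde E$ of $\C((t))\otimes\Lambda(6)$ \cite{new6,bkl}.

The subalgebra $\af$ consists of the elements $\ell\la f\ra$, $f\in\C[[t]]$, where $\ell\la f\ra$ equals
\[
f\partial_t,\qquad f\partial_t+f'\xi_1\partial_1,\qquad \tfrac12 f,\qquad \tfrac12(f-if'''\xi_*)
\]
for $W(1,n)$, $S(1,n)$, $K(1,n)$, $E(1,6)$ respectively. We have $\ell\la1\ra=\partial_t$, and we put $E=\ell\la t\ra\in L$. Thus $\deg t=1$, and in the contact cases $t^a\xi_I$ has degree $a+|I|/2-1$.

\subsection*{The polynomial part}
For any $m$, the word \textit{degree} refers to $E$. All degrees lie in a fixed cyclic subgroup of $\mathbb Q$. Let $\W$ be the polynomial part of $W(m,n)$ and $\g=L\cap\W$. The even variables have positive degree. Hence $\g=\bigoplus\g_j$ and $L=\prod\g_j$, where the $\g_j$ are finite-dimensional and vanish for $j\ll0$. Every open subalgebra of $L$ contains some $\g_{\ge N}$.

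\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}
\item $\g$ has no nonzero proper graded ideals, and $L^*$ is an irreducible $\g$-module.
\item For every $N\ge0$, the subspaces $\g_{<0}$ and $\g_{\ge N}$ generate $\g$.
\item $\g$ is finitely generated.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The closure of a graded ideal and the annihilator of a submodule of $L^*$ are closed ideals of $L$.

(2) By the PBW theorem, $U(\g_{<0}).\g_{\ge N}$ is a nonzero graded ideal.

(3) Filter $W(m,n)$ by the powers of the ideal generated by the odd variables. The filtration is finite, and its quotients are modules of formal tensor fields over $\af$. Such modules have finite length \cite{rud1,rud2,kostrikin}. Hence $\g$ is a finitely generated module over the polynomial part of $\af$, which is a finitely generated Lie algebra.
\end{proof}

\section{The conformal superalgebra along an axis}
We fix an even homogeneous $\partial\in\g$ of negative degree and an even homogeneous polynomial $t$ with $\partial(t)=1$. If $m=1$ we take $\partial=\partial_t$. If $m\ge2$ we take for $\partial$ the element of $\af$ that has the same $(E_1,E_2)$-bidegree and the same value at the origin as $\partial_{x_1}$. Since it does not vanish at the origin, it is a coordinate vector field in suitable formal coordinates, so $\partial(t)=1$ for some series $t$. We replace $t$ by its component of the bidegree of $x_1$, which is a polynomial. Note that $t$ and $\partial$ have $E_1$-degree $0$.

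Let $\W^\partial$ be the centralizer of $\partial$ in $\W$. As $\ad\partial$ is locally nilpotent, Taylor's formula gives $\W=\C[t]\otimes\W^\partial$.

\begin{defi}
Let $R$ be the space of the linear maps $v:\C[t]\to\g$ that are given by a finite sum
\[
v\la f\ra=\sum_i f^{(i)}v_i,\qquad v_i\in\W^\partial.
\]
\end{defi}
The space $R$ inherits the gradings of $\g$. It is a $\C[\partial]$-module through $v'\la f\ra=v\la f'\ra$. The next lemma gives it the products of a conformal superalgebra, in the sense of \cite{kacvertex}.

\begin{rem}\label{polynomial}
A differential operator with coefficients in $\W[t^{-1}]$ sends $t^k$ to $t^k$ times a polynomial in $k$. If it annihilates $t^k$ for all $k\gg0$, it is therefore zero. The same holds for bidifferential operators.
\end{rem}

\begin{lem}\label{congruence}
Let $v,w\in R$. There are $u_0,\dots,u_J\in R$, called the products of $v$ and $w$, such that
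\begin{equation}\label{products}
[v\la f\ra,w\la g\ra]=\sum_j u_j\la f^{(j)}g\ra .
\end{equation}
Moreover, let $p\in\C[t]$ and $N\ge0$, and let $B$ be the span of the brackets \eqref{products} with $f,g\in p^N\C[t]$. Then there is $M$ such that $u_j\la p^M\C[t]\ra\subset B$ for all $j$.
\end{lem}
\begin{proof}
The left side $\beta(f,g)$ of \eqref{products} is a bidifferential operator with coefficients in $\W^\partial$. Each $f^{(a)}g^{(b)}$ is a linear combination of the $(f^{(j)}g)^{(i)}$. Hence \eqref{products} holds for some operators $u_j$ with coefficients in $\W^\partial$. Put $(\Delta\beta)(f,g)=\beta(tf,g)-\beta(f,tg)$. Then
\begin{equation}\label{delta}
(\Delta^j\beta)(f,g)=j!\,u_j\la fg\ra+\sum_{l>j}\frac{l!}{(l-j)!}\,u_l\la f^{(l-j)}g\ra .
\end{equation}
Taking $f=1$ we see that $u_j$ has values in $\g$.

We prove the second claim by descending induction on $j$. Suppose that it holds for all $l>j$ with some $M\ge N$. Take $f=p^N$ and $g\in p^M\C[t]$ in \eqref{delta}. The left side and the terms with $l>j$ lie in $B$. Hence $u_j\la p^{N+M}\C[t]\ra\subset B$.
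\end{proof}

\begin{lem}\label{span}
The values of the elements of $R$ span $\g$.
\end{lem}
\begin{proof}
Their span is graded, so by Lemma \ref{basic} it suffices to show that it is a nonzero ideal.

Let $y\in\g$ and $v\in R$. The differential operator $P(f)=[y,v\la f\ra]$ can be written as $\sum_{j=0}^Ju_j\la t^jf\ra$, where the $u_j$ have coefficients in $\W^\partial$. The operator
\[
f\longmapsto[\partial,P(f)]-P(f')=\sum_j j\,u_j\la t^{j-1}f\ra
\]
also has values in $\g$. Repeating this $J$ times we get $u_J\in R$, and by descending induction all the $u_j$ lie in $R$. So the span is an ideal.

If $m=1$, then $\ell\in R$. Let $m\ge2$. An eigenspace of $E_1$ on $\W$ is a finitely generated $\C[x_1]$-module, so its $E$-homogeneous components have bounded dimension. It is therefore of the form $\C[t]\otimes V$ with $V\subset\W^\partial$ finite-dimensional. By \eqref{infinite} we can choose it so that $X=\g\cap(\C[t]\otimes V)$ is infinite-dimensional. The graded dual of $X$ is an infinite-dimensional quotient of the $\C[\partial]$-module $\C[\partial]\otimes V^*$. Hence it has a nonzero homogeneous homomorphism to $\C[\partial]$. The dual map $\C[t]\to X$ is a nonzero element of $R$.
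\end{proof}

\begin{lem}\label{noinv}
\leavevmode
\begin{enumerate}
\item An element of $L$ that commutes with some $\g_{\ge N}$ is zero. If $m=1$, the same holds for homogeneous elements of $\W[t^{-1}]$ of nonzero degree.
\item For $k\ge1$, the module $L^{\hot k}$ has no nonzero $L$-invariants.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that the element $z$ is homogeneous. For $v\in R$ the operator $f\mapsto[z,v\la f\ra]$ is zero by Remark \ref{polynomial}. So $z$ commutes with $\g$, by Lemma \ref{span}. In the first case $z$ is central in $L$, and in the second it commutes with $E$. In both cases $z=0$.

(2) A homogeneous component of an invariant is an invariant finite sum $\sum a_i\otimes T_i$, where we take the $T_i$ linearly independent. Apply $y\in\g_j$ with $j\gg0$. By the degree of the first factor, the terms $[y,a_i]\otimes T_i$ cannot cancel against the terms $a_i\otimes y.T_i$. Hence $[y,a_i]=0$, and $a_i=0$ by (1).
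\end{proof}

\section{Derivations of open subalgebras}
\begin{defi}[Virtual derivation]
A \textit{virtual derivation} of $L$ is a continuous derivation from an open subalgebra of $L$ into $L$. Two of them are identified if they agree on an open subalgebra. They form a Lie superalgebra $\Vd(L)$ under the supercommutator.
\end{defi}
By Lemma \ref{noinv}, the map $\ad$ embeds $L$ in $\Vd(L)$. If $a$ lies in the domain of $d$, then $[d,\ad a]=\ad(da)$. So the domain of $d$ annihilates the class $\bar d$ of $d$ in the $L$-module $\Vd(L)/L$. If the domain contains $\g_{\ge N}$, with $N\geq0$, then the homogeneous and bihomogeneous components of $d$ are derivations $\g_{\ge N}\to\g$. They are virtual derivations as well.

\begin{prop}\label{bound}
Let $m\ge2$. There is a constant $c$, depending only on $L$, such that every homogeneous virtual derivation of degree less than $-c$ is zero.
\end{prop}
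\begin{proof}
Let $\g^j$ be the eigenspaces of $E_1$ on $\g$. The even variables have nonnegative $E_1$-degree, and $\g$ is finitely generated. So there is $b$ such that $\g^j=0$ for $j<-b$ and the $\g^j$ with $j\le b$ generate $\g$. We claim that a bihomogeneous derivation $d:\g_{\ge N}\to\g$ of $E_1$-degree less than $-2b$ is zero. Put
\[
R'=\{v\in R\mid d(v\la t^k\ra)=0\ \text{ for all }k\gg0\}.
\]
The kernel of $d$ is a subalgebra. By Lemma \ref{congruence} with $p=t$, the products of two elements of $R'$ lie in $R'$. Hence the values of the elements of $R'$ span a subalgebra $\g'$.

Since $t$ has $E_1$-degree $0$, Lemma \ref{span} shows that $\g^j$ is spanned by the values of those $v\in R$ whose image lies in $\g^j$. For $j\le b$ these $v$ belong to $R'$, because $d$ maps $\g^j\cap\g_{\ge N}$ to an eigenspace that is zero. Therefore $\g'=\g$.

Now let $y\in\g_{\ge N}$ and $v\in R'$. Since $y\in\g'$, formula \eqref{products} writes $[y,v\la t^k\ra]$ as a sum of terms $u\la ht^k\ra$, where $u\in R'$ and $h\in\C[t]$ do not depend on $k$. For $k\gg0$ we obtain
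\[
0=d\big([y,v\la t^k\ra]\big)=[dy,v\la t^k\ra].
\]
By Remark \ref{polynomial}, $dy$ commutes with all the values of $v$. Hence $dy$ commutes with $\g'=\g$, and $dy=0$. This proves the claim.

Exchanging $x_1$ and $x_2$ gives a similar bound for $E_2$. The statement follows, since $E=E_1+E_2$.
\end{proof}

\begin{thm}\label{hartogs}
Let $m\ge2$. Every continuous derivation from an open subalgebra of $L$ into $L$ extends uniquely to a continuous derivation of $L$. Thus $\Vd(L)=\Der L$, and $L$ acts trivially on $\Vd(L)/L$.
\end{thm}
\begin{proof}
Let $V^0$ be the space of invariants of $\Vd(L)/L$. We show that $\bar d\in V^0$ for every homogeneous $d$, by induction on the degree of $d$. The induction starts by Proposition \ref{bound}. The elements $a\in\g$ with $a.\bar d\in V^0$ form a subalgebra. It contains some $\g_{\ge N}$, and it contains $\g_{<0}$ by the inductive hypothesis. By Lemma \ref{basic} it equals $\g$. Hence $\g=[\g,\g]$ annihilates $\bar d$.

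It follows that $a\mapsto[d,a]$ is a homogeneous derivation of $L\subset\Vd(L)$ that extends $d$. Let now $d$ be arbitrary. The degrees of its homogeneous components are bounded below, so the sum of their extensions converges to a continuous derivation $\hat d$ of $L$, with $\hat d=d$ in $\Vd(L)$. For $a$ in the domain of $d$ we have $\ad(da)=[d,\ad a]=\ad(\hat da)$, so $da=\hat da$. The same formula gives uniqueness.
\end{proof}

\begin{cor}
Let $L$ and $L'$ be members of the list with at least two even variables.
\begin{enumerate}
\item Every topological isomorphism from an open subalgebra of $L$ onto an open subalgebra of $L'$ extends to an isomorphism $L\to L'$.
\item A topologically simple Lie superalgebra $D$ that contains $L$ as an open subalgebra equals $L$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The isomorphism identifies $\Vd(L)$ with $\Vd(L')$, in which $L$ and $L'$ are ideals. So $L\cap L'$ is an open ideal of both.

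(2) The kernel of $\ad:D\to\Vd(L)$ is an ideal that meets $L$ trivially. It is discrete, hence closed, hence zero. By Theorem \ref{hartogs}, $L$ is then an ideal of $D$.
\end{proof}

With a single even variable, poles can occur.

\begin{prop}\label{laurent}
Let $m=1$ and let $d$ be a homogeneous virtual derivation of degree $s\ne0$. Then $d=\ad z$ for some $z\in\W[t^{-1}]$ of degree $s$. If $L$ is $K(1,n)$ or $E(1,6)$, then $z$ is a contact field.
\end{prop}
\begin{proof}
Let $u$ be a product of two homogeneous elements $v,w\in R$. We first show that there is a differential operator $P_u$, with coefficients in $\W[t^{-1}]$, such that
\begin{equation}\label{local}
d(u\la t^k\ra)=P_u(t^k)\qquad\text{for }k\gg0.
\end{equation}
Let $\ev:\W\to\W^\partial$ be the evaluation at $t=1$, and let $p=t(t-1)$. If $N$ is large and $f,g\in p^N\C[t]$, then $v\la f\ra$ and $w\la g\ra$ lie in the domain of $d$ and are divisible by $(t-1)^2$. By the Leibniz rule, $\ev\circ\, d$ annihilates their bracket. By Lemma \ref{congruence}, it annihilates $u\la t^k(t-1)^M\ra$ for some $M$ and all $k\gg0$. This says that the $M$-th finite difference of the sequence $\ev d(u\la t^k\ra)$ vanishes, so the sequence is eventually polynomial in $k$. By homogeneity,
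\[
d(u\la t^k\ra)=\sum_\alpha q_\alpha(k)\,t^{k+e_\alpha}w_\alpha\qquad\text{for }k\gg0,
\]
with polynomials $q_\alpha$, integers $e_\alpha$ and $w_\alpha\in\W^\partial$. This proves \eqref{local}.

Let $v\in R$ be homogeneous. Since $\ell\la1\ra=\partial$, the element $v'$ is the product $u_0$ of $\ell$ and $v$. Thus \eqref{local} applies to $\ell'$, to $v'$, and to the products $u_j$ of $\ell'$ and $v'$. For $f=t^k$ and $g=t^l$ with $k,l\gg0$, the Leibniz rule reads
\[
\sum_jP_{u_j}(f^{(j)}g)=[P_{\ell'}(f),v'\la g\ra]+[\ell'\la f\ra,P_{v'}(g)].
\]
By Remark \ref{polynomial} this holds for all $f$ and $g$. Take $f=t^2/2$, so that $\ell'\la f\ra=E$, and $g=t^l$ with $l\gg0$. For $y=v'\la t^l\ra$ we get
\[
d[E,y]=[P_{\ell'}(t^2/2),y]+[E,dy].
\]
Hence $dy=[z,y]$, where $z=-s^{-1}P_{\ell'}(t^2/2)$.

The space $\W^\partial$ is finite-dimensional, so $R$ is a finitely generated $\C[\partial]$-module. By Lemma \ref{span}, the elements $y$ above then span a graded subspace of finite codimension in $\g$. Therefore $d=\ad z$ in $\Vd(L)$.

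In the contact cases $P_{\ell'}(t^k)$ is a contact field for $k\gg0$. This is a linear differential condition, so it holds for all $k$ by Remark \ref{polynomial}.
\end{proof}

\section{Classification}
\begin{lem}\label{inject}
There is an injective linear map
\[
H^1(L,L\hot L)\longrightarrow\Hom_L\big(L^*,\Vd(L)/L\big).
\]
\end{lem}
\begin{proof}
Let $D$ be the extension \eqref{ext} defined by a cocycle $\delta$, and let $x\in D$. The annihilator of the image of $x$ in $L^*$ is an open subalgebra. On it, $a\mapsto-(-1)^{p(a)p(x)}a.x$ is a continuous derivation with values in $L$. This defines a morphism of $L$-modules $\theta:D\to\Vd(L)$ that is the identity on $L$. The induced map $\bar\theta:L^*\to\Vd(L)/L$ depends linearly on $\delta$. If the extension splits, then $\theta$ vanishes on the copy of $L^*$, so $\bar\theta=0$. Conversely, if $\bar\theta=0$, then $\theta$ is a retraction of $D$ onto $L$.
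\end{proof}

\begin{prop}\label{hom}
The space $\Hom_L(L^*,\Vd(L)/L)$ is zero if $L\ne K(1,6)$. It has dimension at most one if $L=K(1,6)$.
\end{prop}
\begin{proof}
The module $L^*$ is irreducible and nontrivial. So for $m\ge2$ the statement follows from Theorem \ref{hartogs}.

Let $m=1$ and let $\psi:L^*\to\Vd(L)/L$ be a morphism. Choose $0\neq\phi\in(\g_{-1})^*\subset L^*$. Then $\psi$ is determined by $\psi(\phi)=\bar d$. Since $E.\phi=\phi$, we have $[E,d]-d=\ad b$ with $b=\sum b_s\in L$. After subtracting $\ad\sum_{s\ne1}(s-1)^{-1}b_s$, we may assume that $d$ is homogeneous of degree $1$. By Proposition \ref{laurent}, $d=\ad z$ with $z$ of degree $1$.

If $z\in\W$, then $\psi=0$. Indeed the degrees in $U(\g).z\subset\W$ are bounded below, and those in $U(\g).\phi=L^*$ are not, so $\psi$ has a nonzero kernel. We now go through the cases.
\begin{enumerate}
\item Let $L$ be $W(1,n)$ or $S(1,n)$. The fields $\xi_I\partial_t$ and $\xi_I\partial_i$ have degree at most $1$. Hence $z\in\W$.
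\item Let $L=K(1,n)$ with $n\le5$. The contact fields of degree $1$ are spanned by the $t^{2-|I|/2}\xi_I$ with $|I|$ even. Again $z\in\W$.
\end{enumerate}
In the remaining cases $L$ consists of contact fields and $n\ge6$. The vector $\phi$ is annihilated by $\g_{>0}$ and by $\so_n\subset\g_0$. By Lemma \ref{noinv}, $[y,z]\in\g$ for all $y\in\so_n+\g_{>0}$. By complete reducibility we can change $z$ by an element of $\g_1$ so that it becomes $\so_n$-invariant. Since $t^2\in\g$, we are left with $z=0$ if $n$ is odd, and with $z=c\,t^{2-n/2}\xi_*$ if $n$ is even.
\begin{enumerate}
\setcounter{enumi}{2}
\item Let $n\ge8$ be even. Then $[t\xi_1,z]=-c\,t^{3-n/2}\partial_1\xi_*$ lies in $\g$ only if $c=0$.
\item Let $L=E(1,6)$. By \eqref{contact}, $[\ell\la t^k\ra,z]=c\,(2k-1)t^{k-2}\xi_*$, and this must lie in $L$ for $k\gg0$. By \eqref{ck}, a nonzero element of $L$ has a nonzero term with at most three odd variables. Hence $c=0$.
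\item Let $L=K(1,6)$. Then $\psi$ is determined by the scalar $c$.\qedhere
\end{enumerate}
\end{proof}

We now describe the additional structure on $K(1,6)$. Let $\widetilde K=\C((t))\otimes\Lambda(6)$ with the bracket \eqref{contact}, and let $(F,G)$ be the coefficient of $t^{-1}\xi_*$ in $FG$. The divergence of $K_F$ is $(2-n)\partial_tF=-4\partial_tF$. Hence
\[
[F,G]H+(-1)^{p(F)p(G)}G[F,H]=K_F(GH)+\operatorname{div}(K_F)\,GH .
\]
The right side is a divergence, so it has no term in $t^{-1}\xi_*$. Thus the form is invariant, as observed in \cite{gls}. It identifies $\widetilde K/K(1,6)$ with $K(1,6)^*$, and
\[
\widetilde K=K(1,6)\oplus P_0,\qquad P_0=t^{-1}\C[t^{-1}]\otimes\Lambda(6),
\]
is a sum of two isotropic subalgebras. By Proposition \ref{twist}, $\delta_Y:=\delta_{P_0}$ is a Lie superbialgebra structure on $K(1,6)$. It is homogeneous of degree $0$.

\begin{thm}\label{main}
Let $L$ be a member of Kac's list.
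\begin{enumerate}
\item If $L\ne K(1,6)$, then $H^1(L,L\hot L)=0$. The map $r\mapsto\delta_r$ is a bijection from the even skew-symmetric solutions of \eqref{cybe} onto the Lie superbialgebra structures on $L$.
\item If $L=K(1,6)$, then $H^1(L,L\hot L)$ is one-dimensional and spanned by the class of $\delta_Y$. The non-triangular structures on $L$ are exactly the $c\,\delta_P$, where $c\in\C^\times$ and $P$ is an isotropic subalgebra of $\widetilde K$ complementary to $L$. The pair $(c,P)$ is unique, and $c\,\delta_P$ is a twist of $c\,\delta_Y$.
\item Every Lie superbialgebra structure $\g\to\g\otimes\g$ on the polynomial part extends to $L$, and the corresponding twist $r$ lies in $\g\otimes\g$.
\end{enumerate}
\end{thm}
\begin{proof}
The extension defined by $\delta_Y$ is $\widetilde K$. For it, the map $\bar\theta$ of Lemma \ref{inject} sends $t^{-1}\xi_*$ to the class of $\ad(t^{-1}\xi_*)$, which is nonzero by Lemma \ref{noinv}(1). So $\delta_Y$ is not a coboundary. The statements on $H^1$ now follow from Lemma \ref{inject} and Proposition \ref{hom}.

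A Lie superbialgebra structure therefore has the form $\delta(a)=c\,\delta_Y(a)+a.r$, where the first term is absent if $L\ne K(1,6)$. By Lemma \ref{noinv}(2), the element $r$ is unique, even and skew-symmetric. By the same lemma, a tensor $\varphi_P$ is invariant only if it is zero. If $c=0$, parts (3) and (4) of Proposition \ref{twist} show that $\delta$ is a Lie superbialgebra structure exactly when $r$ satisfies \eqref{cybe}. If $c\ne0$, part (2) of that proposition gives $c^{-1}\delta=\delta_P$ for a unique isotropic complement $P\subset\widetilde K$. By part (3), $\delta$ is a Lie superbialgebra structure exactly when $P$ is a subalgebra. This proves (1) and (2).

Since $\g$ is finitely generated, a cocycle $\g\to\g\otimes\g$ has finitely many nonzero homogeneous components, so it is continuous. By uniqueness, $r$ has finitely many nonzero homogeneous components too. Each of them lies in $\g\otimes\g$, which proves (3).
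\end{proof}

\begin{rem}
Every Lie superbialgebra over $\C$ has a quantization \cite{geer}. So $K(1,6)$ is the only member of the list for which $U(\g)$ has a Hopf deformation with non-triangular classical limit.
\end{rem}

Although $E(1,6)$ has only triangular structures of its own, it is compatible with $\delta_Y$.

\begin{prop}\label{coiso}
The subalgebra $E(1,6)$ of $L=K(1,6)$ is coisotropic for $\delta_Y$, that is,
\[
\delta_Y(E(1,6))\subset E(1,6)\hot L+L\hot E(1,6).
\]
\end{prop}
\begin{proof}
We have to show that the orthogonal of $E(1,6)$ in $P_0$ is a subalgebra. We show that it equals $\widetilde E\cap P_0$.

The elements of $E(1,6)$ that are orthogonal to $\widetilde E$ form a closed ideal. This ideal contains $1$, because the coefficient of $\xi_*$ in an element of $\widetilde E$ is a derivative. Hence $E(1,6)$ is orthogonal to $\widetilde E$.

On $\Lambda^3$ we have $A^2=-1$, so $\frac12(1-iA)$ is a projection. Let $\Lambda^3_-$ be its kernel and $Q=\Lambda^3_-\oplus\Lambda^{\ge4}$. For $u,v\in\Lambda^3_-$ the product $uv=i\,uA(v)$ is both skew-symmetric and symmetric in $u,v$. Hence $Q\cdot Q=0$. By \eqref{ck},
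\[
L=E(1,6)+\C[[t]]\otimes Q,\qquad P_0=(\widetilde E\cap P_0)+t^{-1}\C[t^{-1}]\otimes Q .
\]
An element of $t^{-1}\C[t^{-1}]\otimes Q$ that is orthogonal to $E(1,6)$ is therefore orthogonal to $L$, so it is zero. The claim follows.
\end{proof}

\end{document}
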